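\documentclass[a4paper]{article}
\usepackage{amsthm,amssymb,amsmath,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sm}{\setminus}
\DeclareMathOperator{\val}{val}

\title{Packing and Covering Even $A$-Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a graph without $k$ disjoint even $A$-paths has a set of at most $4k-4$ vertices that meets all of them, and that this bound is optimal for every~$k$.
This disproves the conjecture of Bruhn, Heinlein and Joos that $3k-3$ vertices suffice.
\end{abstract}

\section{Introduction}

Given a set $A$ of vertices in a graph, an \emph{$A$-path} joins two distinct vertices of $A$ and meets $A$ nowhere else.
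Gallai~\cite{Gal61} proved that if there are no $k$ disjoint $A$-paths, then some $2k-2$ vertices meet them all.
In today's language, $A$-paths have the \emph{Erd\H os-P\'osa property}, named after the analogous theorem for cycles~\cite{EP65}.
Gallai's bound is optimal, and by a result of Geelen, Gerards, Reed, Seymour and Vetta~\cite{GGRSV09} it also holds for $A$-paths of odd length.

Even $A$-paths need more vertices.
Bruhn, Heinlein and Joos~\cite{BHJ18} showed that $10k$ vertices are always enough, gave an example that needs $3k-3$, and conjectured that $3k-3$ is the right answer.
We determine the right answer, and it is larger.

\begin{theorem}\label{main}
Let $k$ be a positive integer.
\begin{enumerate}[\rm (i)]
\item For every graph $G$ and every $A\subseteq V(G)$, there are $k$ disjoint even $A$-paths or a set of at most $4k-4$ vertices that meets every even $A$-path.
\item There are a planar graph $G$ and a set $A\subseteq V(G)$ such that $G$ has no $k$ disjoint even $A$-paths, and no set of fewer than $4k-4$ vertices meets every even $A$-path.
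\end{enumerate}
\end{theorem}

The upper bound uses only one fact about parity.
An \emph{$A$-claw} is a subdivision of $K_{1,3}$ that meets $A$ precisely in its three leaves.
Two of its three arms have the same parity, so every $A$-claw contains an even $A$-path.
Part~(i) is therefore a special case of the following.

\begin{theorem}\label{general}
Let $G$ be a graph, let $A\subseteq V(G)$, and let $\cF$ be a set of $A$-paths such that every $A$-claw contains a path of $\cF$.
Then, for every positive integer~$k$, there are $k$ disjoint paths in $\cF$ or a set of at most $4k-4$ vertices that meets every path in~$\cF$.
\end{theorem}

The proof has two parts.
We first establish a Tutte--Berge type lower bound on the number of disjoint $A$-claws in graphs where the vertices of $A$ are leaves.
We then take a maximum packing that, roughly speaking, stays as far as possible from the unused vertices of $A$.
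The lower bound shows that at most $k-1$ disjoint paths between unused vertices of $A$ can meet this packing.
Thus $2k-2$ vertices destroy all such paths, and another $2k-2$ pay for the ends of the packing.

\medskip

Gallai's theorem has been extended in several ways.
Chudnovsky et al.~\cite{CGGGLS06} obtained the bound $2k-2$ for non-zero $A$-paths in directed group labellings, and Wollan~\cite{Wol10} obtained $O(k^4)$ for undirected labellings.
Prescribing the length modulo $m$ destroys the Erd\H os-P\'osa property when $m>4$ is composite~\cite{BHJ18}, while Thomas and Yoo~\cite{TY23} showed that it survives for length~$0$ modulo a prime.
Raymond and Thilikos~\cite{RT17} survey the area.

\section{Paths through a set, and rounding}

All graphs are finite. We call the vertices of $A$ \emph{terminals}.
We use one result from the literature.

\begin{theorem}[Chudnovsky et al.~\cite{CGGGLS06}; see also Kakimura, Kawarabayashi and Marx~\cite{KKM11}]\label{aba}
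Let $A,B$ be disjoint vertex sets in a graph $G$, and let $k$ be a positive integer.
Then $G$ has $k$ disjoint $A$-paths that each meet $B$, or a set of at most $2k-2$ vertices that meets every such path.
\end{theorem}

This is the theorem of~\cite{CGGGLS06} on non-zero $A$-paths, applied to the labelling that gives each edge incident with $B$ its own generator of $\mathbb Z_2^{E(G)}$ and all other edges the label~$0$.

We also need a weighted variant of Hall's theorem.
Its proof rounds a fractional assignment, in the spirit of Lenstra, Shmoys and Tardos~\cite{LST90}.

\begin{lemma}\label{round}
Let $J$ be a bipartite graph with classes $W$ and $\cS$, in which every element of $\cS$ has weight $1$ or $2$.
Assume that $N(M)$ has total weight at least $4|M|-1$ whenever $M\subseteq W$ is non-empty and $J[M\cup N(M)]$ is connected.
Then each element of $\cS$ can be assigned to at most one of its neighbours so that every $w\in W$ receives total weight at least~$3$.
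\end{lemma}

\begin{proof}
Give each element of $\cS$ as many tokens as its weight.
Place as many tokens as possible, each on a neighbour of its owner, with at most four on any vertex of $W$.

Suppose that $w\in W$ holds at most three tokens.
Let $M\subseteq W$ be the smallest set that contains $w$ and every vertex holding a token of an element of $N(M)$.
Then $J[M\cup N(M)]$ is connected.
All tokens of $N(M)$ are placed, as otherwise we could shift tokens towards $w$ along an alternating path and place one more.
So $M$ holds at least $4|M|-1$ tokens.
Hence $w$ holds exactly three, and every other vertex of $M$ holds four.

Define a multigraph on $W$ with one edge for each element of $\cS$ whose two tokens lie on different vertices, joining these vertices.
In the situation above, the component of $w$ is contained in $M$.
Thus each component has at most one vertex with only three tokens.
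Orient the multigraph so that in-degree and out-degree differ by at most one at every vertex; such an orientation comes from Euler tours, after joining a new vertex to all vertices of odd degree.
By reversing components where necessary, we may assume that the in-degree is at least the out-degree at each vertex with three tokens.

Assign each element that defines an edge to the head of that edge, and every other element with a placed token to the vertex holding it.
A vertex then receives at least its number of tokens, plus its in-degree, minus its out-degree.
This is at least~$3$.
\end{proof}

\section{Pendant case}\label{pendantsec}

A \emph{pendant graph} is a multigraph with a set of terminals, each of degree at most~$1$.
A \emph{triad} is a connected subgraph with at least three terminals.
In a pendant graph, every triad contains an $A$-claw.

For a connected subgraph $K$ with $t(K)$ terminals, put
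\[
g(K)=\left\lfloor\frac{t(K)+1}{4}\right\rfloor
\quad\text{and}\quad
e(K)=t(K)-4g(K).
\]
We call $e(K)\in\{-1,0,1,2\}$ the \emph{excess} of $K$.
Throughout, $W$ denotes a set of non-terminals.
Its \emph{value} in a pendant graph $F$ is
\[
\val_F(W)=|W|+\sum_K g(K),
\]
where $K$ runs over the components of $F-W$.
Attaching a new terminal never decreases a value.

We say that $F$ is \emph{stiff} if it is connected and $\val_F(W)>g(F)$ for every non-empty $W$.
If $W'$ lies in a component $K$ of $F-W$, then $\val_F(W\cup W')=\val_F(W)-g(K)+\val_K(W')$.
Consequently, for any integer~$c$,
\begin{equation}\label{maximal}
\begin{minipage}[c]{0.8\textwidth}\em
if $W$ is inclusion-maximal subject to $\val_F(W)\leq c$, then every component of $F-W$ is stiff.
\end{minipage}
\end{equation}

A non-empty set $M\subseteq W$ is \emph{linked} if $M$ and the components of $F-W$ adjacent to $M$ together induce a connected graph.
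If these components have total excess $s$, then $\val_F(W\sm M)=\val_F(W)-|M|+\lfloor (s+1)/4\rfloor$.
Hence,
\begin{equation}\label{hall}
\begin{minipage}[c]{0.8\textwidth}\em
if $M\subseteq W$ is linked and $\val_F(W\sm M)\geq\val_F(W)$, then the components of $F-W$ adjacent to $M$ have total excess at least $4|M|-1$.
\end{minipage}
\end{equation}

Finally, a connected pendant graph $K$ is \emph{flexible} if it contains $g(K)$ disjoint triads and, in case $e(K)>0$, satisfies the following.
For every vertex $y$ of $K$ there are $g(K)$ disjoint triads and, disjoint from them, a connected subgraph that contains $y$ and at least $e(K)$ terminals.

\begin{lemma}\label{assemble}
Let $F$ be a pendant graph, and let $\cS$ be a set of flexible components of $F-W$ of positive excess.
Assume that, for every linked $M\subseteq W$, the members of $\cS$ adjacent to $M$ have total excess at least $4|M|-1$.
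Then the subgraph induced by $W$ and the members of $\cS$ contains $|W|+\sum_{K\in\cS}g(K)$ disjoint triads.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{round} to the adjacencies between $W$ and $\cS$, with the excesses as weights.
In each $K\in\cS$ take $g(K)$ disjoint triads.
If $K$ is assigned to $w$, choose them to avoid a connected subgraph of $K$ that contains a neighbour of $w$ and at least $e(K)$ terminals.
Each $w\in W$ forms one further triad with these subgraphs.
\end{proof}

The next theorem is our main tool.
As in Anderson's proof of Tutte's theorem~\cite{And71}, we combine a maximal tight set with Hall's condition.

\begin{theorem}\label{pendant}
Let $F$ be a pendant graph.
\begin{enumerate}[\rm (a)]
\item $F$ contains $\min_W\val_F(W)$ disjoint triads.
\item If $F$ is stiff, then it is flexible.
\end{enumerate}
\end{theorem}

\begin{proof}
We use induction on the number of non-terminals.
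If there are none, every component has at most two vertices and both statements are trivial.

(a) Put $\beta=\min_W\val_F(W)$.
Suppose first that some non-empty set has value $\beta$, and let $W$ be a maximal one.
By~\eqref{maximal} and induction, every component of $F-W$ is flexible.
By~\eqref{hall}, we can apply Lemma~\ref{assemble} to the components of positive excess.
Together with $g(K)$ triads in each remaining component $K$, this yields $\val_F(W)=\beta$ disjoint triads.

Now suppose that every non-empty set has value at least $\beta+1$.
If two distinct non-terminals $u,v$ are adjacent, contract them to a single vertex $v^*$.
In the new graph, a set that avoids $v^*$ has the same value as in $F$.
A set $W$ that contains $v^*$ has value $\val_F((W\sm\{v^*\})\cup\{u,v\})-1\geq\beta$.
Induction gives $\beta$ disjoint triads, and these expand to disjoint triads of $F$.

If no two distinct non-terminals are adjacent, then every component $K$ of $F$ has at most one non-terminal.
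If it has one, say $v$, then $\beta<\val_F(\{v\})=\beta-g(K)+1$, and so $g(K)=0$.
If it has none, then $g(K)=0$ as well.
Thus $\beta=0$.

(b) By~(a), there are $g(F)$ disjoint triads.
Let $e(F)>0$ and $y\in V(F)$.
We may assume that $y$ is not a terminal, as otherwise we consider its neighbour.
Attach $3-e(F)$ new terminals to $y$.
Now every set, including the empty one, has value at least $g(F)+1$.
The number of non-terminals is unchanged, so (a) yields $g(F)+1$ disjoint triads.
As the graph is connected, we may enlarge one of them to contain $y$.
The others then avoid the new terminals, and deleting the new terminals from this one leaves the desired subgraph.
\end{proof}

We will also need to know when stiffness survives the deletion of a terminal or of an edge.

\begin{lemma}\label{delterminal}
Let $F$ be stiff with $4p+2$ terminals, and assume that $F$ has no $p+1$ disjoint triads.
Then $F-z$ is stiff for every terminal $z$.
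\end{lemma}

\begin{proof}
The graph $F-z$ is connected and $g(F-z)=p$.
If it is not stiff, there is a maximal non-empty set $W$ with $\val_{F-z}(W)\leq p$.
By~\eqref{maximal} and Theorem~\ref{pendant}, the components of $F-z-W$ are flexible.
Since $\val_F(W)\geq p+1$, the neighbour of $z$ lies in a component $K_0$ of $F-z-W$ of excess~$2$, and $\val_F(W)=p+1$.
The component $K_0+z$ of $F-W$ has excess $-1$.
As $K_0$ is flexible, $K_0+z$ contains $g(K_0)+1=g(K_0+z)$ disjoint triads.

Let $\cS$ consist of the components of $F-W$ of positive excess.
For a linked set $M\neq W$, the condition of Lemma~\ref{assemble} follows from~\eqref{hall} and the stiffness of $F$.
For $M=W$, note that all components of $F-W$ are adjacent to $W$ and that their total excess is
\[
4p+2-4(p+1-|W|)=4|W|-2.
\]
As $K_0+z$ contributes $-1$, the members of $\cS$ have total excess at least $4|W|-1$.
So Lemma~\ref{assemble} applies.
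Together with the triads in the components outside $\cS$, it yields $\val_F(W)=p+1$ disjoint triads, a contradiction.
\end{proof}

\begin{lemma}\label{deledge}
Let $F$ be stiff with $4p+1$ terminals, and let $f$ be an edge such that $F-f$ is connected but not stiff.
Then $F-f$ contains $p$ disjoint triads and, disjoint from them, a connected subgraph that contains an end of $f$ and at least two terminals.
\end{lemma}

\begin{proof}
Let $W$ be a maximal non-empty set with $\val_{F-f}(W)\leq p$.
Again, the components of $F-f-W$ are flexible.
Since $\val_F(W)\geq p+1$, the edge $f$ joins two distinct components $K_1,K_2$ of $F-f-W$ with $e(K_1)+e(K_2)\geq 3$, and
\[
\val_{F-f}(W)=p,\qquad \val_F(W)=p+1.
\]
We may assume that $e(K_1)=2$.
Let $\cS$ consist of the components of $F-f-W$ of positive excess other than $K_1$.
We check the condition of Lemma~\ref{assemble} in $F-f$.

A set $M\neq W$ that is linked in $F-f$ is also linked in $F$, where~\eqref{hall} applies to it.
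The component of $F-W$ that contains $f$ has excess $e(K_1)+e(K_2)-4\leq 0$, and all other components of positive excess lie in $\cS$.
So the condition holds for $M$.
For $M=W$, all components of $F-f-W$ are adjacent to $W$, and their total excess is $4p+1-4(p-|W|)=4|W|+1$.
Omitting $K_1$ leaves $4|W|-1$.

Thus there are $p-g(K_1)$ disjoint triads outside $K_1$.
The flexibility of $K_1$ provides the remaining triads and the connected subgraph.
\end{proof}

\section{Proof of Theorem~\ref{general}}

Fix $G$, $A$ and $\cF$ as in the theorem, and put $n=|V(G)|$; we may assume $n\geq 2$.
A \emph{packing} is a set of disjoint paths of $\cF$.
Let $\nu$ be the largest size of a packing.
We will find at most $4\nu$ vertices that meet every path in $\cF$.

With respect to a packing $\cP$, a terminal is \emph{free} if it is not an end of a path in $\cP$, and a \emph{pocket} is a component of $G-A-V(\cP)$.
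The \emph{score} of a terminal $a$ is $-1$ if $a$ is not free, and otherwise it is $\sum_C n^{|C|}$, where $C$ runs over the pockets adjacent to $a$.
Since $n^i+n^j\leq n^{i+j}$ for $i,j\geq 1$, we have:
\begin{equation}\label{score}
\begin{minipage}[c]{0.8\textwidth}\em
if $a$ is free and $D_1,\ldots,D_r$ are disjoint connected vertex sets in $G-A-V(\cP)$, each adjacent to $a$, then the score of $a$ is at least $\sum_i n^{|D_i|}$.
\end{minipage}
\end{equation}

Fix a linear order on $A$.
For the rest of this section, let $\cP$ be a packing of size $\nu$ whose sequence of scores is lexicographically largest.
Let $B$ be the set of interior vertices of the paths in $\cP$.
No $A$-claw is disjoint from $\cP$, so
\begin{equation}\label{twofree}
\text{\em every pocket is adjacent to at most two free terminals.}
\end{equation}

A \emph{leg} is a path from a free terminal to a vertex of $B$.
A \emph{link} is a path between two vertices of $B$ that is not an edge of a path in $\cP$.
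In both cases we require the interior, which may be empty, to lie in a pocket.

Consider a graph $U$ that is the union of $p\geq 1$ paths of $\cP$ and of some legs and links whose ends in $B$ lie on these $p$ paths.
Assume that the legs and links have pairwise disjoint interiors, and that no two legs start in the same terminal.
Replacing each leg and each link by an edge turns $U$ into a pendant graph $U^*$.
We call $U$ a \emph{scaffold of order $p$} if $U^*$ is connected, has at least $4p+2$ terminals, and satisfies $\val_{U^*}(W)\geq p+1$ for every non-empty set $W$ of non-terminals.

Disjoint triads of $U^*$ expand to disjoint subgraphs of $U$, each of which contains an $A$-claw and hence a path of $\cF$.
These subgraphs avoid the $\nu-p$ paths of $\cP$ outside $U$.
So $U^*$ has no $p+1$ disjoint triads, and Theorem~\ref{pendant} gives $g(U^*)\leq p$.
Together with Lemma~\ref{delterminal}, this shows:
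\begin{equation}\label{critical}
\begin{minipage}[c]{0.8\textwidth}\em
if $U$ is a scaffold of order $p$, then $U^*$ has exactly $4p+2$ terminals and is stiff, and $U^*-z$ is stiff for each of its terminals $z$.
\end{minipage}
\end{equation}

\begin{lemma}\label{exists}
If there are $\nu+1$ disjoint $A$-paths that have both ends free and meet $B$, then there is a scaffold.
\end{lemma}

\begin{proof}
Let $\cQ$ be the set of these paths.
Some component $U$ of the union of $\cP$ and $\cQ$ contains $p\geq 1$ paths of $\cP$ and at least $p+1$ paths of $\cQ$.
All these paths have distinct ends, so $U$ has $t\geq 4p+2$ terminals.
The vertices of $B$ divide each path of $\cQ$ into legs, links and edges of $\cP$.
Thus $U^*$ is defined and connected.
It is the union of the corresponding paths, and each of its vertices lies on at most two of them.

Let $W$ be non-empty.
For a component $K$ of $U^*-W$, let $d(K)$ count the edges between $K$ and $W$, where an edge is counted once for each of these paths that uses it.
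Then $d(K)\geq 1$.
Moreover, $d(K)\equiv t(K)\pmod 2$, since every terminal is an end of exactly one of the paths.
It follows that $e(K)\leq d(K)$.
As $\sum_K d(K)\leq 4|W|$, we obtain
\[
4p+2\leq t=\sum_K\big(4g(K)+e(K)\big)\leq 4\val_{U^*}(W),
\]
and so $\val_{U^*}(W)\geq p+1$.
\end{proof}

Call a scaffold \emph{minimal} if it has the smallest possible order and, subject to that, the fewest links.

\begin{lemma}\label{clean}
Let $U$ be a minimal scaffold, let $y$ be a free terminal, and let $C$ be a pocket that is adjacent to $y$ and meets $U$.
Then $y$ lies in $U$, and no link of $U$ meets $C$.
\end{lemma}

\begin{proof}
Let $p$ be the order of $U$.
Suppose that $y\notin V(U)$.
Follow a path from $y$ through $C$ up to its first vertex $v$ in $U$.
Then $v$ is an interior vertex of a leg or link; let $u\in B$ be an end of it.
By~\eqref{critical} and Theorem~\ref{pendant}, the graph $U^*$ has $p$ disjoint triads that avoid a connected subgraph containing $u$ and at least two terminals.
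The triads do not use the leg or link in question, since they avoid $u$.
So we can join $y$ to that subgraph via $v$.
This gives $p+1$ disjoint $A$-claws that avoid the paths of $\cP$ outside $U$, which is impossible.

Now suppose that a link meets $C$.
In the graph induced by $C$ and $y$, take a shortest path that starts on a link and ends in $y$ or on a leg.
In the latter case, continue it along the leg.
We obtain a path $L$ from a free terminal $z$ of $U$ to an interior vertex $v$ of a link, such that $L$ has its interior in $C$ and meets $U$ only in $v$ and in the leg of $z$.
Let $f$ be the edge of $U^*$ that represents this link.

Assume first that $U^*-f$ is connected.
If $U^*-z-f$ is stiff, then deleting the link from $U$ leaves a scaffold, contrary to minimality.
Otherwise, by~\eqref{critical}, Lemma~\ref{deledge} applies to $U^*-z$ and $f$.
It yields $p$ disjoint triads and a further connected subgraph that contains an end of $f$ and at least two terminals.
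None of them uses the link or the leg of $z$.
We join $z$ to this subgraph along $L$ and the link, and again obtain $p+1$ disjoint $A$-claws that avoid the paths of $\cP$ outside $U$.

So $U^*-f$ has two components $U_1^*$ and $U_2^*$, say with $z$ in $U_1^*$.
Let $U_1,U_2$ be the corresponding subgraphs of $U$, where $U_i$ contains $p_i$ paths of $\cP$ and $t_i$ terminals.
Then $p_1,p_2\geq 1$, $p_1+p_2=p$ and $t_1+t_2=4p+2$.

If $t_1\leq 4p_1$, then $t_2\geq 4p_2+2$, and every non-empty $W$ in $U_2^*$ satisfies
\[
\val_{U_2^*}(W)\geq\val_{U^*}(W)-p_1\geq p_2+1.
\]
Thus $U_2$ is a scaffold of smaller order.
Symmetrically, $t_2\leq 4p_2$ is impossible.
Hence $t_i=4p_i+1$ for $i=1,2$.
Add to $U_2$ the leg that runs from $z$ along $L$ to $v$, and then along the link to $U_2$.
The resulting pendant graph arises from $U^*$ by replacing $U_1^*$ with a single terminal.
This lowers the value of every set $W$ in $U_2^*$ by exactly $p_1$.
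So we have a scaffold of order $p_2<p$, a final contradiction.
\end{proof}

We now use the choice of $\cP$.

\begin{lemma}\label{none}
There is no scaffold.
\end{lemma}

\begin{proof}
Suppose that $U$ is a minimal scaffold, of order $p$.
Let $z$ be its first terminal in the order on $A$.
By~\eqref{critical}, the graph $U^*-z$ is stiff.

We will choose $p$ disjoint triads in $U^*-z$.
They give $p$ disjoint paths of $\cF$ in $U-z$, and replacing the paths of $\cP$ in $U$ by these yields a packing $\cP'$ of size $\nu$.
Whatever triads we choose, no terminal $a$ that precedes $z$ has a smaller score for $\cP'$ than for $\cP$.
Indeed, $a$ is not in $U$, so it is free for $\cP'$ if and only if it is free for $\cP$.
If it is free, then by Lemma~\ref{clean} the pockets of $\cP$ adjacent to $a$ avoid $U$, and hence $\cP'$, so that~\eqref{score} applies.
It therefore suffices to choose the triads so that the score of $z$ increases.

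If $z$ is not free for $\cP$, then any $p$ disjoint triads in $U^*-z$ will do, and they exist by Theorem~\ref{pendant}.
So let $z$ be free.
Among the pockets that are adjacent to $z$ and meet $U$, let $C$ be a largest one.
If there is none, put $C=\emptyset$; in that case the leg of $z$ is a single edge.
By Lemma~\ref{clean} and~\eqref{twofree}, $C$ meets no link, and at most one leg other than that of $z$.
If it meets such a leg, let $x$ be the end of that leg in $B$.
Otherwise, let $x$ be the end in $B$ of the leg of $z$.
In all cases, $C\cup\{x\}$ is connected and adjacent to $z$.

Every set $W$ in $U^*-z-x$ has value $\val_{U^*-z}(W\cup\{x\})-1\geq p$.
By Theorem~\ref{pendant}, there are $p$ disjoint triads in $U^*-z-x$.
They use neither the leg of $z$ nor a leg that ends in $x$, so the resulting packing $\cP'$ avoids $C\cup\{x\}$.
It also avoids every pocket of $\cP$ that is adjacent to $z$ and larger than $C$, since these do not meet $U$.
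Let $s$ be the contribution of these larger pockets to the score of $z$.
By~\eqref{score}, the new score of $z$ is at least $s+n^{|C|+1}$, while the old one is at most $s+(n-1)n^{|C|}$.
This contradicts the choice of $\cP$.
\end{proof}

It remains to collect the vertices.
Let $X_0$ be the set of the $2\nu$ ends of the paths in $\cP$.
By Lemmas~\ref{exists} and~\ref{none}, the graph $G-X_0$ has no $\nu+1$ disjoint $(A\sm X_0)$-paths that meet $B$.
Theorem~\ref{aba} gives a set $X_1$ of at most $2\nu$ vertices that meets all such paths.
As $\cP$ is a largest packing, every path of $\cF$ that avoids $X_0$ meets $B$, and hence $X_1$.
So $X_0\cup X_1$ meets every path in $\cF$.
If there are no $k$ disjoint paths in $\cF$, then $|X_0\cup X_1|\leq 4\nu\leq 4k-4$.
This proves Theorem~\ref{general}, and with it Theorem~\ref{main}(i).

\section{Lower bound}

Theorem~\ref{main}(ii) follows by taking $k-1$ disjoint copies of the graph in the next proposition.

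\begin{proposition}\label{lower}
There are a planar graph $G$ and a set $A$ of five vertices such that any two even $A$-paths intersect, but no three vertices meet all of them.
\end{proposition}

\begin{proof}
Indices are taken modulo~$5$.
Start with terminals $a_0,\ldots,a_4$, further vertices $v_0,\ldots,v_4$, and disjoint $8\times 8$ grids $R_0,\ldots,R_4$.
Write $(r,c)$ for the vertex in row $r$ and column $c$ of a grid.
For every $i$ and every $j\in\{1,3,5,7\}$, add the following edges to vertices of $R_i$:
\[
v_i\text{ to }(j,1),\qquad a_i\text{ to }(1,j),\qquad a_{i+1}\text{ to }(j,8),\qquad v_{i+1}\text{ to }(8,j).
\]
So $v_i,a_i,a_{i+1},v_{i+1}$ attach to the left, top, right and bottom of $R_i$, respectively.
Placing the grids in the five quadrangular faces of a pentagonal prism shows that $G$ is planar.

The vertices $v_i$ divide an $A$-path into \emph{segments}, each of which has its interior in a single grid $R_i$.
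Give such a segment the \emph{shift} $+1$ if it runs from $\{a_i,v_i\}$ to $\{a_{i+1},v_{i+1}\}$, the shift $-1$ if it runs the other way, and the shift $0$ otherwise.
The chessboard colouring of $R_i$ shows that a segment has odd length if and only if its shift is non-zero.

Consider an even $A$-path, traversed so that its total shift $d$ is non-negative.
Then $d$ is even, and $d\neq 0$ as the ends are distinct.
If the path starts in $a_i$, then it ends in $a_{i+d}$ and contains $v_{i+1},\ldots,v_{i+d-1}$.
Thus it contains all five vertices $v_j$ if $d\geq 6$, and otherwise one of the sets
\[
S_i=\{a_{i-1},v_i,a_{i+1}\}
\quad\text{or}\quad
T_i=\{a_i,v_{i+1},v_{i+2},v_{i+3},a_{i+4}\},
\]
according to whether $d=2$ or $d=4$.
Any two of these ten sets intersect, except for the pairs $S_i,S_{i+1}$.

So if $P$ and $P'$ are disjoint even $A$-paths, then both have total shift~$2$, and we may assume that $P$ runs from $a_{i-1}$ to $a_{i+1}$ and $P'$ from $a_i$ to $a_{i+2}$.
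As $P$ avoids $v_{i+1}$, its last segment runs from $v_i$ through $R_i$ to $a_{i+1}$.
As $P'$ avoids $v_i$, its first segment runs from $a_i$ through $R_i$ to $v_{i+1}$.
One crosses $R_i$ from left to right and the other from top to bottom, so they meet, a contradiction.

Now suppose that a set $X$ of at most three vertices meets every even $A$-path.
In each grid, $X$ misses a row and a column with odd index, and their union is adjacent to all four of $v_i,a_i,a_{i+1},v_{i+1}$.
Hence any set $S_i$ or $T_i$ that avoids $X$ extends to an even $A$-path that avoids $X$.
So $X$ meets all ten sets.

Each $v_j$ lies in one of the sets $S_i$ and each terminal in two, so $X$ contains at least two terminals.
If it contains three, then the two remaining terminals do not lie in a common $S_i$.
They are thus consecutive, and $X$ misses the set $T_i$ that contains both.
If $X$ contains exactly two terminals, then these must meet four of the sets $S_i$, and so they are consecutive, say $a_0$ and $a_1$.
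To meet $S_3$, we need $X=\{a_0,a_1,v_3\}$.
But then $X$ misses $T_3=\{a_3,v_4,v_0,v_1,a_2\}$.
\end{proof}

\section{Conclusion}

The optimal bound for even $A$-paths is exactly twice the bound for odd ones.
Theorem~\ref{general} also covers some other length constraints.

\begin{proposition}
Let $m$ be even and $\ell$ odd.
For every graph $G$, every $A\subseteq V(G)$ and every positive integer $k$, there are $k$ disjoint $A$-paths of length not congruent to $\ell$ modulo $m$, or a set of at most $4k-4$ vertices that meets all such paths.
\end{proposition}

\begin{proof}
These paths include all even $A$-paths, so every $A$-claw contains one of them.
\end{proof}

Even $A$-paths are also a special case of the non-zero $A$-paths studied by Wollan~\cite{Wol10}.
To see this, label each edge in $\mathbb Z_4$ by $2$ plus the number of its ends in $A$.
The labels on an $A$-path of length $L$ sum to $2L+2$, which is non-zero precisely when $L$ is even.
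So no bound smaller than $4k-4$ is possible in Wollan's theorem.

\begin{problem}
Let the edges of a graph be labelled by elements of an abelian group, and call an $A$-path non-zero if the sum of its labels is non-zero.
Are there always $k$ disjoint non-zero $A$-paths or $4k-4$ vertices that meet all of them?
\end{problem}

Our proof does not answer this.
In a general labelling, all three $A$-paths in an $A$-claw may have sum zero, and then the triads of Section~\ref{pendantsec} need not contain any of the paths we wish to pack.

\end{document}
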